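\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dT}{\mathcal{T}}
\newcommand{\dS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\acc}{\mathfrak{a}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{All second-order transport coefficients of the Einstein+Scalar holographic plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive holographic formulas for all 15 second-order transport coefficients of the non-conformal plasma dual to five-dimensional gravity coupled to a scalar field with an arbitrary potential. They are expressed through six radial integrals, which involve only the static black brane and its derivative with respect to the entropy density. In particular, we determine the bulk relaxation time $\tau_\Pi$, the nonlinear coefficients $\xi_1$ and $\xi_2$, and the thermodynamic coefficients $\lambda_4$, $\xi_3$, $\xi_4$ and $\xi_6$, which previous work had only estimated outside the special case of exponential potentials. The formulas are exact at any radial cutoff and have a finite limit when it is removed. We use them to show that $T\tau_\Pi$ approaches a finite value at high temperature, which we give as a function of the dimension of the deforming operator. They also reproduce Buchel's numerical results for the sound dispersion relation near a conformal fixed point, and explain the divergence of the effective relaxation time that he found where the speed of sound vanishes.
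\end{abstract}

\section{Introduction}

Hydrodynamic models of the quark-gluon plasma (QGP) are applied at temperatures where conformal invariance is badly broken. Besides its two viscosities, an uncharged non-conformal fluid has 15 transport coefficients at second order in gradients \cite{romatschke}, of which 10 are independent \cite{sayantani,banerjee,jensen}. The simplest strongly coupled setting in which to compute them is five-dimensional gravity with one scalar field, whose potential can be adjusted to the lattice equation of state \cite{gubser}.

For these models Finazzo, Rougemont, Marrochio and Noronha \cite{frmn} derived formulas for $\kappa$ and $\tau_\pi$, from which $\kappa^*$ and $\xi_5$ follow. They estimated the other 11 coefficients by borrowing results from conformal theories and their dimensional reductions, and replaced $\tau_\Pi$ by a causality bound. Kleinert and Probst \cite{kp} later computed the combinations $\kappa$, $\eta\tau_\pi+\kappa^*$, $\lambda_1+\kappa^*/2$, $\lambda_2$ and $\lambda_3-2\kappa^*$ for flows driven by an operator of dimension 3. Their method avoids the sound channel, where the scalar mixes with the metric. It therefore leaves five independent coefficients undetermined, namely $\tau_\Pi$, $\tau_\pi^*$, $\xi_1$, $\xi_2$ and $\lambda_4$, and the last of these is needed for $\xi_3$, $\xi_4$ and $\xi_6$. These coefficients are known for exponential potentials, which are dimensional reductions of conformal theories \cite{ks,romatschke,kp,wu}. Beyond that case, Buchel \cite{buchel} obtained one combination of $\tau_\pi$ and $\tau_\Pi$ numerically for mass deformations of $\mathcal N=4$ super Yang-Mills theory (SYM).

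In this paper we compute all 15 coefficients for an arbitrary potential. Our main new results are the formulas \eqref{tauPi}--\eqref{xi2} for $\tau_\Pi$, $\xi_1$ and $\xi_2$, and the formula \eqref{f2} for the susceptibility that controls $\lambda_4$, $\xi_3$, $\xi_4$ and $\xi_6$. The calculation is possible because the second-order scalar fluctuation is never needed. The energy of a slowly expanding black brane to second order, and its entropy production to third order, depend only on the first-order solution, and energy conservation then gives the bulk viscous pressure.

We build on several earlier ideas. The use of horizon entropy production to find the bulk viscosity is due to Eling and Oz \cite{eo}. Derivatives of the background were used as zero-frequency fluctuations for first-order transport in \cite{donos,demircik}. The equilibrium partition function was introduced in \cite{banerjee,jensen}, and our treatment of $\lambda_2$ follows \cite{kp}.

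The plan is the following. Section \ref{sec:hydro} reviews the gradient expansion and identifies three kinds of backgrounds that together fix all the coefficients. Section \ref{sec:model} describes the holographic model. In Section \ref{sec:stress} we compute its stress tensor on those backgrounds, with one step deferred to Appendix \ref{app:T}. The transport coefficients are listed and checked in Section \ref{sec:coeffs}. Section \ref{sec:tauPi} and Appendix \ref{app:high} deal with high temperatures and with critical points, and Section \ref{sec:concl} contains our conclusions. A reader who only needs the results can go to Section \ref{sec:formulas} and Appendix \ref{app:summary}.

The signature is mostly plus, $\cR_{\mu\nu}=\cR^\lambda{}_{\mu\lambda\nu}$, and spheres have positive curvature. We set $16\pi G_5=1$. For derivatives of thermodynamic functions we write
\be
\dT\equiv T\frac{d}{dT},\qquad \dS\equiv s\frac{d}{ds}=c_s^2\,\dT ,
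\ee
and we define $\delta_c\equiv\frac13-c_s^2$.

\section{The gradient expansion at second order}\label{sec:hydro}

In the Landau frame $T^{\mu\nu}=\varepsilon u^\mu u^\nu+(P+\Pi)\Delta^{\mu\nu}+\pi^{\mu\nu}$, where $\Delta^{\mu\nu}=g^{\mu\nu}+u^\mu u^\nu$. Let $D=u^\mu\nabla_\mu$, $\theta=\nabla_\mu u^\mu$, $\sigma^{\mu\nu}=2\nabla^{\langle\mu}u^{\nu\rangle}$ and $\Omega^{\mu\nu}=\Delta^{\mu\alpha}\Delta^{\nu\beta}\nabla_{[\alpha}u_{\beta]}$. Angular brackets on indices denote the transverse, symmetric, traceless part. The coefficients are defined by \cite{brsss,romatschke}
\begin{align}
\pi^{\mu\nu}={}&-\eta\sigma^{\mu\nu}+\eta\tau_\pi\Big(D\sigma^{\langle\mu\nu\rangle}+\frac{\theta}{3}\sigma^{\mu\nu}\Big)+\eta\tau_\pi^*\,\frac{\theta}{3}\sigma^{\mu\nu}
+\kappa\,\cR^{\langle\mu\nu\rangle}-2(\kappa-\kappa^*)u_\alpha u_\beta\cR^{\alpha\langle\mu\nu\rangle\beta}\nonumber\\
&+\lambda_1\sigma^{\langle\mu}{}_\lambda\sigma^{\nu\rangle\lambda}+\lambda_2\sigma^{\langle\mu}{}_\lambda\Omega^{\nu\rangle\lambda}+\lambda_3\Omega^{\langle\mu}{}_\lambda\Omega^{\nu\rangle\lambda}+\lambda_4\nabla^{\langle\mu}\ln s\,\nabla^{\nu\rangle}\ln s,\label{pi}\\
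\Pi={}&-\zeta\theta+\zeta\tau_\Pi D\theta+\xi_1\sigma^2+\xi_2\theta^2+\xi_3\Omega^2+\xi_4(\nabla_\perp\ln s)^2+\xi_5\cR+\xi_6\cR_{uu},\label{Pi}
\end{align}
with $\sigma^2=\sigma_{\mu\nu}\sigma^{\mu\nu}$, $\Omega^2=\Omega_{\mu\nu}\Omega^{\mu\nu}$ and $\cR_{uu}=u^\mu u^\nu\cR_{\mu\nu}$.

\subsubsection*{Stationary backgrounds}

In equilibrium the stress tensor follows from the functional \cite{banerjee,jensen}
\be\label{W}
W=\int d^4x\sqrt{-g}\,\big[P+f_1\cR+f_2\,\acc^2+f_3\,\Omega^2\big],
\ee
where $\acc^\mu=Du^\mu=-c_s^2\nabla^\mu_\perp\ln s$ and the $f_n$ depend on $T$. Its variation is given in Eq.~(2.18) of \cite{kovtun}, whose $f_3$ is half of ours. The second-order parts of the energy density, pressure and shear stress are
\begin{align}
\varepsilon_2={}&(\dT-1)f_1\,\cR-2(f_1+\dT f_1-f_2)\cR_{uu}-(1+\dT)(f_2-2\dT f_1)\,\acc^2\nonumber\\
&+[2\dT f_1-2f_2-(3-\dT)f_3]\,\Omega^2,\nonumber\\
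P_2={}&\tfrac13f_1\cR+\tfrac23(2\dT-1)f_1\,\cR_{uu}+\tfrac13(f_2+2\dT f_1-4\dT^2f_1)\,\acc^2-\tfrac13(4\dT f_1+f_3)\,\Omega^2,\nonumber\\
\pi^{\mu\nu}={}&-2f_1\cR^{\langle\mu\nu\rangle}+2\dT f_1\,u_\alpha u_\beta\cR^{\alpha\langle\mu\nu\rangle\beta}+(2\dT f_1-4f_3)\,\Omega^{\langle\mu}{}_\lambda\Omega^{\nu\rangle\lambda}\nonumber\\
&+2(\dT f_1+\dT^2f_1-f_2)\,\acc^{\langle\mu}\acc^{\nu\rangle}.
\end{align}
In the Landau frame $\Pi=P_2-c_s^2\varepsilon_2$. With the abbreviation
\be\label{C}
\cC\equiv\tfrac43\dT f_1-2c_s^2(f_2-2\dT f_1),
\ee
comparison with \eqref{pi} and \eqref{Pi} gives eight coefficients:\footnote{These agree with the constraints of \cite{moore} as quoted in \cite{frmn}, provided that $T\,d\lambda_4/dT$ in the constraint for $\xi_4$ is read as $c_s^4\,\dT(\lambda_4/c_s^4)$.}
\be\label{thermo}
\begin{aligned}
\kappa&=-2f_1, &\kappa^*&=\dT f_1-2f_1,\\
\lambda_3&=2\dT f_1-4f_3, &\lambda_4&=2c_s^4(\dT f_1+\dT^2f_1-f_2),\\
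\xi_5&=\tfrac13f_1+c_s^2f_1-\dS f_1,\qquad &\xi_6&=2\xi_5-\tfrac43f_1+\cC,
\end{aligned}
\ee
\be\label{thermo2}
\begin{aligned}
\xi_3&=-\tfrac13(4\dT f_1+f_3)+c_s^2\,[2f_2-2\dT f_1+(3-\dT)f_3],\\
\xi_4&=c_s^4\left[\tfrac13(f_2+2\dT f_1-4\dT^2f_1)+c_s^2(1+\dT)(f_2-2\dT f_1)\right].
\end{aligned}
\ee

\subsubsection*{Homogeneous backgrounds}

Next consider a fluid at rest in the metric
\be\label{bianchi}
ds^2=-dt^2+a(t)^2\sum_{i=1}^3e^{\alpha_i(t)}dx_i^2,\qquad \sum_i\alpha_i=0.
\ee
Here $\theta=3\dot a/a$, and the eigenvalues of $\sigma^\mu{}_\nu$ are $\sigma_i=\dot\alpha_i$. With $H_i=\theta/3+\sigma_i/2$, the orthonormal components of the curvature are $\cR_{ii}=\dot H_i+\theta H_i$ and $u^\alpha u^\beta\cR_{\alpha ii\beta}=\dot H_i+H_i^2$. Hence $\cR=2\dot\theta+\frac43\theta^2+\frac14\sigma^2$ and $\cR_{uu}=-\dot\theta-\frac13\theta^2-\frac14\sigma^2$. The eigenvalues of $\pi^\mu{}_\nu$ and the bulk pressure are then
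\begin{align}
\pi_i={}&-\eta\sigma_i+\Big(\eta\tau_\pi-\frac\kappa2+\kappa^*\Big)\dot\sigma_i+\frac13\Big(\eta\tau_\pi+\eta\tau_\pi^*-\frac\kappa2+2\kappa^*\Big)\theta\sigma_i\nonumber\\
&+\Big(\lambda_1-\frac{\kappa-\kappa^*}{2}\Big)\Big(\sigma_i^2-\frac{\sigma^2}{3}\Big),\label{piH}\\
\Pi={}&-\zeta\theta+(\zeta\tau_\Pi+2\xi_5-\xi_6)\dot\theta+\Big(\xi_1+\frac{\xi_5-\xi_6}{4}\Big)\sigma^2+\Big(\xi_2+\frac{4\xi_5-\xi_6}{3}\Big)\theta^2.\label{PiH}
\end{align}
Since $a(t)$ and $\alpha_i(t)$ are arbitrary, these expressions determine six more coefficients.

\subsubsection*{Crossed shear and vorticity}

The last coefficient is $\lambda_2$. If flat space is perturbed by $\delta g_{01}(x^3)$ and $\delta g_{23}(t)$, the bilinear response is, by Eq.~(2.12) of \cite{kp},
\be\label{cross}
T^{12}=\Big(\frac{\eta\tau_\pi}{2}-\frac{\lambda_2}{4}+\frac{\kappa^*}{2}\Big)\,\partial_3\delta g_{01}\,\partial_t\delta g_{23}.
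\ee

\section{Black branes of the Einstein+Scalar model}\label{sec:model}

The action, including the Gibbons-Hawking-York term, is
\be
S=\int d^5x\sqrt{-g}\,\Big[R-\frac12(\partial\phi)^2-V(\phi)\Big]+2\int d^4x\sqrt{-\gamma}\,K .
\ee
We end the spacetime on a timelike wall, as in \cite{brattan}. On the wall the scalar has a constant value $\phi_c$ and the induced metric is $\gamma_{\mu\nu}=r_c^2g_{\mu\nu}$, where $g_{\mu\nu}$ is the metric seen by the fluid. The stress tensor is the Brown-York tensor
\be\label{BY}
T^\mu{}_\nu=2r_c^4\,(K\delta^\mu_\nu-K^\mu{}_\nu),
\ee
which is conserved because $\phi_c$ is constant. We keep $r_c$ finite until Section \ref{sec:cutoff}, so no assumption about the asymptotics of $V$ is needed before then.

\subsection{Thermodynamics}

We write the static black brane as
\be\label{bg}
ds^2=r^2\left(-h\,dt^2+d\vec x^{\,2}\right)+\frac{b^2dr^2}{r^2h},\qquad h(r_H)=0,\quad h(r_c)=1,\quad\phi(r_c)=\phi_c .
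\ee
Subscripts $H$ and $c$ denote values at the horizon and at the wall. In terms of $p\equiv r^5h/b$ and $X\equiv r\phi'$, the field equations give
\be\label{bgeq}
\frac{b'}{b}=\frac{X^2}{6r},\qquad 3\Big(\frac pr\Big)'=-br^3V,\qquad (p\phi')'=br^3V_\phi,\qquad p\,\frac{h'}{h}=Ts,
\ee
where $s=4\pi r_H^3$ and $4\pi T=r_H^2h'(r_H)/b_H$. All radial integrals will be written as
\be
\av{F}\equiv\int_{r_H}^{r_c}dr\;b\,r\,F .
\ee
The first equation in \eqref{bgeq} implies
\be\label{wall}
r_c^2b_c=r_H^2b_H+\av{2+X^2/6}.
\ee

We consider a smooth family of these solutions, labeled by $s$, with $r_c$ and $\phi_c$ fixed. With $x\equiv r/r_H$, its derivatives are
\be\label{YZQ}
Y\equiv-\frac{\partial\phi}{\partial\ln s}\bigg|_{x},\qquad
Z\equiv\frac{\partial\phi}{\partial\ln s}\bigg|_{r}=-Y-\frac X3,\qquad
Q\equiv\frac12\frac{\partial\ln h}{\partial\ln s}\bigg|_{x}.
\ee
We assume that $c_s^2\neq0$ and that $Y$ has no zero in $[r_H,r_c]$. The second condition is a stability requirement, as explained after Eq.~\eqref{energy}.

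\subsection{Homogeneous solutions}

For the boundary metric \eqref{bianchi} we use ingoing coordinates,
\be
ds^2=-e^{2\beta}U\,dv^2+2e^\beta dv\,d\rho+\rho^2\sum_ie^{\alpha_i}dx_i^2,\qquad\sum_i\alpha_i=0,
\ee
in which all fields depend on $(v,\rho)$. The anisotropies behave as massless scalars, so we collect $\Phi=(\phi,\alpha_i/\sqrt2)$ into a Euclidean vector. We also set $\cP\equiv\rho^3e^\beta U$. A dot on a bulk field means $\partial_v$, and a prime means $\partial_\rho$ (or $\partial_r$ on functions of $r$). The field equations are
\begin{align}
&\beta'=\tfrac16\rho\,|\Phi'|^2,\qquad 3(\rho^2U)'+\tfrac12\rho^3U|\Phi'|^2+\rho^3V=0,\label{constr}\\
&3\dot U=-\rho\,\big(e^{-\beta}|\dot\Phi|^2+U\,\dot\Phi\cdot\Phi'\big),\label{flux}\\
&(\cP\Phi')'-e^\beta\rho^3\,\partial V/\partial\Phi=-(\rho^3\dot\Phi)'-\rho^3\dot\Phi'.\label{wave}
\end{align}
The wall lies at $\rho_c=a\,r_c$. On it $v=t$, which requires
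\be\label{norm}
e^{2\beta}U-2e^\beta\dot\rho_c=r_c^2\qquad\text{at }\rho=\rho_c .
\ee
For constant $a$ and $\alpha_i$ the solution is \eqref{bg}, with $\rho=ar$, $e^\beta=b/a$, $U=\rho^2h/b^2$ and $\cP=a^4p$.

We shall need a few identities for static variations, which we write at $a=1$. If $\delta\phi=\psi$, the linearized equations \eqref{constr} give $3(e^\beta\rho^2\delta U)'=-(p\phi'\psi)'$. Hence
\be\label{lin}
\delta\beta'=\tfrac13X\psi',\qquad \delta U=-\tfrac13UX\psi+\frac{\mathfrak m}{br^2},
\ee
with a constant $\mathfrak m$. The left-hand side of \eqref{wave} then varies by $L\psi+\mathfrak m X'$, where
\be\label{L}
L\psi\equiv(p\psi')'-\Big[br^3V_{\phi\phi}+\Big(\frac{pX^2}{3r}\Big)'\Big]\psi .
\ee
Let $\delta_a=\frac13\partial/\partial\ln a$ at fixed $\rho$ and fixed $\rho_H=ar_H$. This variation keeps $x$ fixed and has $\delta_a\ln s=-1$, $\delta_a\phi=Y$, $\delta_a\ln h=-2Q$ and $\mathfrak m=0$. Varying $\ln s$ at fixed $a$ instead gives $\psi=Z$, and the displacement of the zero of $U$ fixes $\mathfrak m=-Ts/3$. Therefore
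\be\label{LY}
LY=0,\qquad LZ=\tfrac13Ts\,X' .
\ee
Now define $\varpi\equiv\delta_a\ln\cP+c_s^2$. It vanishes at the horizon, because $\cP'=4\pi T\rho_H^3$ there. It satisfies
\be\label{ids}
\varpi'=-\frac{X'Y}{3},\qquad pY^2\Big(\frac ZY\Big)'=-Ts\,\varpi,\qquad 2pQ'=Ts\,\varpi,\qquad Q=-\delta_c-\varpi-\frac{XY}{6}.
\ee
The first identity follows from \eqref{lin}, and the second from the first and \eqref{LY}. The third is the variation of $\partial_\rho\ln h=Tsa^3/\cP$, and the fourth is the variation of $h=a^2\cP^2/(\rho^8U)$.

\section{Holographic calculation of the stress tensor}\label{sec:stress}

\subsection{Stationary backgrounds}

Let the boundary metric be $-e^{2\varsigma}(dt+w_idx^i)^2+g_{ij}dx^idx^j$, so that $T=T_0e^{-\varsigma}$ and $\nabla_i\varsigma=-c_s^2\nabla_i\ln s$. Its curvature is $\cR=R_g-2e^{-\varsigma}\nabla^2e^\varsigma+\Omega^2$, where $R_g$ and $\nabla$ refer to $g_{ij}$. After an integration by parts, the two-derivative part of \eqref{W} is
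\be\label{W2}
W_2=\int d^4x\,e^\varsigma\sqrt{\det g_{ij}}\,\big[f_1R_g+c_s^4(f_2-2\dT f_1)(\nabla\ln s)^2+(f_1+f_3)\Omega^2\big].
\ee

Choose any radial label $\varrho(r,s)$ whose values at the horizon and at the wall do not depend on $s$. We promote $s$ to a function of $x^i$ in \eqref{bg}:
\be\label{ansatz}
ds^2=N^2d\varrho^2-N_t^2(dt+w_idx^i)^2+r^2g_{ij}dx^idx^j,\qquad N d\varrho=\frac{b\,dr}{r\sqrt h},\qquad N_t=r\sqrt h\,e^\varsigma .
\ee
This ansatz obeys the boundary conditions. Its surface gravity is the constant $2\pi T_0$, so the Euclidean geometry is smooth.

It also solves the field equations $\mathfrak E^M{}_N=0$ through first order in $\partial_i$. Indeed, the only first-order structures are $\nabla_i\varsigma$ and $\Omega_{ij}$. By rotational symmetry and time reversal, only $\mathfrak E^\varrho{}_i$ can be nonzero at this order. The Bianchi identity then gives $\partial_\varrho(\sqrt{-g}\,\mathfrak E^\varrho{}_i)=O(\partial^3)$, and $\sqrt{-g}\,\mathfrak E^\varrho{}_i$ vanishes at the horizon. The true solution thus differs from \eqref{ansatz} at $O(\partial^2)$, which changes the action only at $O(\partial^4)$.

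In the radial decomposition of the action, the terms with $x^i$ derivatives are $N\sqrt{-\gamma}\,[R(\gamma)-\frac12\gamma^{ij}\partial_i\phi\,\partial_j\phi]$. Here $\gamma$ is the metric on a surface of constant $\varrho$, and
\be
r^2R(\gamma)=R_g-4\nabla^2\ln r-2(\nabla\ln r)^2-\frac{2\nabla^i(r\nabla_iN_t)}{rN_t}+h\,\Omega^2 .
\ee
The remaining measure is $NN_tr\,d\varrho=e^\varsigma br\,dr$. Comparing with \eqref{W2}, we find at once
\be\label{f13}
f_1=\av{1},\qquad f_3=\av{h-1}.
\ee
To obtain $f_2$, let $\hat A$, $\hat\nu$, $\hat q$ and $\hat y$ be the derivatives of $\ln r$, $\ln N$, $\frac12\ln h$ and $\phi$ with respect to $\ln s$ at fixed $\varrho$. Integrating the two Laplacians by parts gives
\be
c_s^4(f_2-2\dT f_1)=\av{4\hat A(\hat\nu+2\hat A+\hat q-c_s^2)-2\hat A^2+2\hat\nu(\hat A+\hat q-c_s^2)-\tfrac12\hat y^2}.
\ee
Differentiating $f_1$ gives $\dS f_1=\langle\hat\nu+2\hat A+\hat q\rangle$. Adding $2c_s^2$ times this to the previous equation, we obtain
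\be\label{f2gen}
c_s^4f_2=\av{2\hat\nu(3\hat A+\hat q)+6\hat A^2+4\hat A\hat q+2c_s^2\hat q-\tfrac12\hat y^2}.
\ee
The best choice of label is $\varrho=r^6h$. It increases from $0$ to $r_c^6$ for every $s$, and it sets $\hat q=-3\hat A$. Writing $A$ and $y$ for $\hat A$ and $\hat y$ in this gauge, we arrive at
\be\label{f2}
\boxed{\;f_2=-\frac{1}{c_s^4}\av{6A(A+c_s^2)+\tfrac12y^2}\;}
\ee
where, in terms of \eqref{YZQ},
\be\label{Ay}
A=\frac13-\frac{2h(1+Q)}{6h+rh'},\qquad y=Z+XA .
\ee

\subsection{Homogeneous backgrounds}

We now let $a$ and $\alpha_i$ vary slowly. Let $\rho_H(v)$ be the apparent horizon, defined by $U(\rho_H)=0$, and set $r_H=\rho_H/a$. At each $v$ we expand around the static solution with the same $a$, $\rho_H$ and boundary anisotropies. By \eqref{flux}, $\dot\rho_H$ is of second order. To leading order, therefore, $\dot\phi=\theta Y$, $\dot\alpha_i=\sigma_i$, and $d/dt=-\theta\,\dS$ on functions of $s$.

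\subsubsection*{First-order solution}

The first-order correction $\psi$ to the scalar obeys $L\psi=-\theta[(r^3Y)'+r^3Y']$. Multiplying by $Y$ and using $LY=0$ gives $[pY^2(\psi/Y)']'=-\theta(r^3Y^2)'$. The equation for $\alpha_i$ is the same with $Y\to1$ and $\theta\to\sigma_i$. The solutions that are regular at the horizon and vanish at the wall are
\be\label{first}
\psi=\theta\,Y\chi_Y(r),\qquad \alpha_i^{(1)}=\sigma_i\chi_1(r),\qquad
\chi_F(r)=\int_r^{r_c}dr\,\frac{r^3F^2-r_H^3F_H^2}{pF^2},
\ee
where $F$ stands for $1$ or $Y$. From here on $\chi_F$ without an argument means $\chi_F(r_H)$. We also define
\be\label{IJ}
I_F=\int_{r_H}^{r_c}dr\,\frac{(r^3F^2-r_H^3F_H^2)^2}{pF^2},\qquad
J_F=I_F+2r_H^3F_H^2\chi_F=\av{\frac1h\Big(F^2-\frac{F_H^4}{x^6F^2}\Big)}.
\ee

\subsubsection*{Shear stress}

For $\alpha_i$, Eq.~\eqref{wave} is the conservation law $(\cP\alpha_i'+\rho^3\dot\alpha_i)'+\partial_v(\rho^3\alpha_i')=0$. By \eqref{BY}, the flux of this current through the wall is $-a^3\pi_i$. Integrating from $\rho_H$ to $\rho_c$, we get
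\be
-a^3\pi_i=\rho_H^3\,(\dot\alpha_i-\dot\rho_H\alpha_i')\big|_{\rho_H}-\frac{d}{dt}\int_{\rho_H}^{\rho_c}d\rho\,\rho^3\alpha_i' .
\ee
The term $\dot\rho_H\alpha_i'$ is of third order. Through second order $\dot\alpha_i|_{\rho_H}=\sigma_i+d(\sigma_i\chi_1)/dt$, and the integral equals $-a^3\sigma_i(J_1-r_H^3\chi_1)$. Thus $\eta=r_H^3=s/4\pi$ and
\be\label{pires}
\pi_i=-\eta\sigma_i-\Big(\frac{d}{dt}+\theta\Big)(J_1\sigma_i)=-\eta\sigma_i-J_1\dot\sigma_i-(1-\dS)J_1\,\theta\sigma_i .
\ee

\subsubsection*{Energy density}

Eq.~\eqref{BY} gives $\varepsilon=-6r_c^3(r_c^2U+\dot\rho_c^2)^{1/2}/\rho_c$, with $U$ evaluated at the wall. The constraints \eqref{constr} contain no time derivatives, so $U(\rho_c)$ is a functional of the profile $\Phi(\rho)$ and of $\rho_H$. Its variation around any profile, with $\rho_H$ and $\Phi(\rho_c)$ fixed, is
\be
3e^\beta\rho^2\,\delta U\big|_{\rho_c}=\int_{\rho_H}^{\rho_c}d\rho\;\delta\Phi\cdot\big[(\cP\Phi')'-e^\beta\rho^3\,\partial V/\partial\Phi\big].
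\ee
The bracket vanishes on the static solution. Hence $U(\rho_c)$ has no first-order correction, and its second-order correction involves only \eqref{first}. Using $\int dr\,\psi L\psi=-\int dr\,pY^2[(\psi/Y)']^2=-\theta^2I_Y$ and its analogue for $\alpha_i$, we find
\be
3e^\beta\rho^2U^{(2)}\big|_{\rho_c}=-\tfrac12a^3\big(I_Y\theta^2+\tfrac12I_1\sigma^2\big).
\ee
Including the term in $\dot\rho_c^2$, the energy density exceeds that of the static brane with the same horizon area by
\be\label{energy}
\delta\varepsilon=\tfrac12\bar I_Y\theta^2+\tfrac14I_1\sigma^2,\qquad \bar I_Y\equiv I_Y-\tfrac23r_c^2b_c .
\ee
This calculation also shows that $-L$ is the Hessian of the energy at fixed horizon area. By Sturm's theorem, $Y$ has no zero precisely when this Hessian is positive definite on functions that vanish at the wall. Our assumption on $Y$ is therefore stability against homogeneous deformations.

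\subsubsection*{Entropy production}

At the apparent horizon $\dot U=-U'\dot\rho_H$, so \eqref{flux} becomes the exact relation
\be\label{area}
T_{AH}\,\frac{d}{dt}\big(4\pi\rho_H^3\big)=\rho_H^3\,|\dot\Phi|^2_{\rho_H},\qquad 4\pi T_{AH}\equiv e^\beta U'\big|_{\rho_H}.
\ee
At leading order $|\dot\Phi|^2_{\rho_H}$ equals $\Sigma\equiv Y_H^2\theta^2+\frac12\sigma^2$. This gives the Eling-Oz formula \cite{eo},
\be
\zeta=\eta\,Y_H^2 ,
\ee
and $d\ln\rho_H^3/dt=\Sigma/4\pi T$. At the next order we must include the growth of the horizon in $\dot\phi$:
\be\label{phidot}
\dot\phi\big|_{\rho_H}=\theta Y_H+\frac{d}{dt}(\theta Y_H\chi_Y)+\frac{Z_H\Sigma}{4\pi T}.
\ee
We also need the first-order correction to $T_{AH}$. In Appendix \ref{app:T} we show that
\be\label{TAH}
\ln\frac{T_{AH}}{T}=\theta\left[\frac{B+2Y_HZ_H}{4\pi T}-(\dS+c_s^2)\chi_1\right],\qquad B\equiv\frac\zeta\eta-2\delta_c .
\ee
The quantity $B$ measures the distance from the bulk viscosity bound proposed in \cite{buchelbound}. The terms with $Z_H$ cancel between \eqref{phidot} and \eqref{TAH}, and through third order
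\be\label{prod}
\frac{T}{T_{AH}}|\dot\Phi|^2_{\rho_H}=\Sigma\left[1-\frac{B\theta}{4\pi T}+\theta(\dS+c_s^2)\chi_1\right]+2\theta Y_H\frac{d}{dt}(\theta Y_H\chi_Y)+\sum_i\sigma_i\frac{d}{dt}(\sigma_i\chi_1).
\ee

\subsubsection*{Bulk viscous pressure}

In the Landau frame the entropy density is defined by the energy density, so it equals $4\pi r_H^3+\delta\varepsilon/T$. Energy conservation reads $Ta^{-3}d(a^3s)/dt=-\Pi\theta-\frac12\sum_i\pi_i\sigma_i$. Together with \eqref{area} it gives, through third order,
\be\label{balance}
-\Pi\theta-\frac12\sum_i\pi_i\sigma_i=\eta\,\frac{T}{T_{AH}}|\dot\Phi|^2_{\rho_H}+\Big[\frac{d}{dt}+(1+c_s^2)\theta\Big]\delta\varepsilon .
\ee
Now insert \eqref{pires}, \eqref{energy} and \eqref{prod}. The terms $\frac12\eta\sigma^2$ cancel, and so do the terms in $\sum_i\sigma_i\dot\sigma_i$, because $J_1=I_1+2\eta\chi_1$. What is left is divisible by $\theta$, as it must be:
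\begin{align}
-\Pi={}&\zeta\theta+(\bar I_Y+2\zeta\chi_Y)\,\dot\theta\nonumber\\
&+\Big[-\frac{\eta B}{8\pi T}+\frac\eta2(c_s^2-\dS)\chi_1+\frac14(1+c_s^2-\dS)I_1-\frac12(1-\dS)J_1\Big]\sigma^2\nonumber\\
&+\Big[-\frac{\zeta B}{4\pi T}+\zeta(\dS+c_s^2)\chi_1-2\eta Y_H\dS(Y_H\chi_Y)+\frac12(1+c_s^2-\dS)\bar I_Y\Big]\theta^2 .
\end{align}
We eliminate $I_1$ and $\bar I_Y$ in favor of $J_1$ and $\bar J_Y\equiv J_Y-\frac23r_c^2b_c$, using $\dS\eta=\eta$. Then $\chi_1$ drops out of the second line. In the third line the $\chi$'s combine into $\zeta(\dS+c_s^2)(\chi_1-\chi_Y)$. Since $dr/p=dh/(Ts\,h)$,
\be\label{N}
\chi_1-\chi_Y=\frac{\cN}{4\pi T},\qquad \cN\equiv\int_0^1\frac{dh}{h}\Big(\frac{Y_H^2}{Y^2}-1\Big).
\ee
The result is
\begin{align}
\Pi={}&-\zeta\theta-\bar J_Y\dot\theta+\Big[\frac{\eta B}{8\pi T}+\frac14(1-c_s^2-\dS)J_1\Big]\sigma^2\nonumber\\
&+\Big[\frac{\zeta(B-\dS\cN)}{4\pi T}-\frac12(1+c_s^2-\dS)\bar J_Y\Big]\theta^2 .\label{Pires}
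\end{align}

\subsection{Crossed shear and vorticity}

The perturbations in \eqref{cross} preserve the Killing vectors $\partial_1$ and $\partial_2$. We may therefore write the bulk metric as $\hat g+G_{ab}(dx^a+\mathcal V^a)(dx^b+\mathcal V^b)$ with $a,b=1,2$, and set $F^a=d\mathcal V^a$. The equation $R^1{}_2=0$ reads
\be
\partial_M\big(\sqrt{-g}\,\hat g^{MN}G^{1a}\partial_NG_{a2}\big)=\tfrac12\sqrt{-g}\;G_{2a}F^1_{MN}F^{a\,MN}.
\ee
At linear order $\mathcal V^1$ has only a $dt$ component and $\mathcal V^2$ only a $dx^3$ component. Thus only $F_{03}$ contributes to the right-hand side. It already carries one derivative, so it suffices to use the zero-derivative solutions $\mathcal V^1=h\,\delta g_{01}\,dt$ and $\mathcal V^2=\delta g_{23}\,dx^3$. With $G_{12}=r^2\Upsilon$ we obtain $(p\Upsilon')'=br\,\partial_3\delta g_{01}\,\partial_t\delta g_{23}$. For the regular solution,
\be\label{crossres}
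T^{12}=-p\Upsilon'\big|_{r_c}=-f_1\,\partial_3\delta g_{01}\,\partial_t\delta g_{23}.
\ee

\section{The transport coefficients}\label{sec:coeffs}

\subsection{General formulas}\label{sec:formulas}

Using \eqref{wall}, we separate the parts of $J_1$ and $\bar J_Y$ that are proportional to $f_1$. We write $J_1=\cJ+f_1$ and $\bar J_Y=\cM-\frac43f_1$, where
\be\label{JM}
\cJ\equiv\av{\frac{1-x^{-6}}{h}-1},\qquad
\cM\equiv\av{\frac1h\Big(Y^2-\frac{Y_H^4}{x^6Y^2}\Big)-\frac{X^2}{9}}-\frac23r_H^2b_H .
\ee
All the coefficients depend on the six integrals $f_1$, $f_2$, $f_3$, $\cJ$, $\cM$ and $\cN$.

\subsubsection*{Coefficients $\kappa$, $\kappa^*$, $\lambda_3$, $\lambda_4$, $\xi_3$, $\xi_4$, $\xi_5$ and $\xi_6$}

These are given by \eqref{thermo} and \eqref{thermo2}, with the susceptibilities \eqref{f13} and \eqref{f2}.

\subsubsection*{Coefficients $\tau_\pi$, $\tau_\pi^*$, $\lambda_1$ and $\lambda_2$}

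Matching \eqref{pires} to \eqref{piH}, and \eqref{crossres} to \eqref{cross}, gives
\be\label{shear}
\begin{aligned}
\eta\tau_\pi&=-\cJ-\dT f_1,\qquad &\eta\tau_\pi^*&=(3\dS-2)\cJ-3\delta_c\,\dT f_1,\\
\lambda_1&=-\tfrac12\dT f_1, &\lambda_2&=-2\cJ .
\end{aligned}
\ee
The expressions for $\kappa$ and $\tau_\pi$ are those of \cite{frmn}, provided that the two subtraction constants introduced there are taken equal. Eqs.~\eqref{shear} satisfy $2\eta\tau_\pi-2(\kappa-\kappa^*)-\lambda_2=0$ and the Haack-Yarom relation $2\eta\tau_\pi-4\lambda_1-\lambda_2=0$ \cite{hy}, in agreement with the analytic and numerical findings of \cite{kp}.

\subsubsection*{Coefficients $\tau_\Pi$, $\xi_1$ and $\xi_2$}

From \eqref{thermo} we have
\[
2\xi_5-\xi_6=\tfrac43f_1-\cC,\quad
\xi_6-\xi_5=(c_s^2-1-\dS)f_1+\cC,\quad
4\xi_5-\xi_6=2(1+c_s^2-\dS)f_1-\cC .
\]
Matching \eqref{Pires} to \eqref{PiH} then gives
\begin{align}
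\zeta\tau_\Pi&=\cC-\cM,\label{tauPi}\\
\xi_1&=\frac14\left[\cC-2\dS f_1+(1-c_s^2-\dS)\cJ\right]+\frac{\eta B}{8\pi T},\label{xi1}\\
\xi_2&=\frac13\,\cC-\frac12(1+c_s^2-\dS)\cM+\frac{\zeta\,(B-\dS\cN)}{4\pi T},\label{xi2}
\end{align}
with $\cC$ defined in \eqref{C} and $B=\zeta/\eta-2\delta_c$. This completes the list of 15 coefficients.

\subsection{Removal of the cutoff}\label{sec:cutoff}

Suppose now that $V=-12+\frac12\Delta(\Delta-4)\phi^2+O(\phi^3)$ with $2\le\Delta<4$, and that the dual operator has a nonzero source. We send $r_c\to\infty$, taking $\phi_c$ from a fixed reference solution with that source. The counterterms are local functionals of $\gamma_{\mu\nu}$ and $\phi$ \cite{papadimitriou}. Since $\phi$ is constant on the wall, through two derivatives they reduce to constant multiples of $\sqrt{-g}$ and $\sqrt{-g}\,\cR$. Their only effect is to shift $P$, $\varepsilon$ and $f_1$ by constants. An undifferentiated $f_1$ appears only in $\kappa$, $\kappa^*$, $\xi_5$ and $\xi_6$. \emph{The other 11 coefficients need no subtraction and are independent of the scheme.}

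At large $r$ and fixed source, $b\to1$ and
\be\label{falloff}
1-h,\;Q,\;A=O(r^{-4}),\qquad X,\;Y\sim r^{\Delta-4},\qquad Z,\;y=O(r^{-\Delta}),
\ee
with an extra factor $\ln r$ in $X$ and $Y$ when $\Delta=2$. Because $Y^2-X^2/9=-Z(Y-X/3)$, the integrals $f_2$, $f_3$, $\cJ$, $\cM$ and $\cN$ all converge. At finite $r_c$, holding $\phi_c$ fixed makes the source depend on $s$ at relative order $r_c^{4-2\Delta}$. This adds a term $O(r_c^{4-2\Delta}r^{\Delta-4})$ to $Z$, while the normalization of $h$ changes by $O(r_c^{-4})$. The integrals change by $O(r_c^{4-2\Delta})+O(r_c^{-2})$ up to logarithms, or by $O(1/\ln r_c)$ if $\Delta=2$. The same holds for their $s$ derivatives. We may therefore set $r_c=\infty$ in all of them.

It remains to treat $\dS f_1$, and the same step gives a second useful form of $f_2$. In \eqref{f2gen} take $\varrho=x$, except in a thin layer next to the wall in which $\hat A$ falls from $\frac13$ to $0$. Outside the layer $\hat A=\frac13$, $\hat q=Q$ and $\hat y=-Y$, and \eqref{lin} gives $\hat\nu=-XY/6$. Inside it $\hat\nu\simeq r\,\partial_r\hat A$ and $\hat q=O(r_c^{-4})$. The layer therefore contributes $-r_c^2b_c/3$ both to $\dS f_1$ and to $c_s^4f_2$, up to $O(r_c^{-2})$. Using \eqref{wall}, we obtain the convergent expressions
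\begin{align}
\dS f_1&=-\tfrac13r_H^2b_H+\av{Q+\tfrac16XZ},\label{Sf1}\\
c_s^4f_2&=\dS f_1+\cG,\qquad \cG\equiv\av{\tfrac12YZ+\big(\tfrac13+2c_s^2-\tfrac13XY\big)Q}.\label{f2x}
\end{align}
In this form $\cC=(4c_s^2-\frac23)\dT f_1-2\cG/c_s^2$.

\subsection*{Application: conformal plasma and exponential potentials}

For SYM we have $\phi=0$, $b=1$, $h=1-x^{-4}$ and $r_H=\pi T$. The integrals are
\be
f_1=f_3=-\tfrac12r_H^2,\qquad f_2=-3r_H^2,\qquad \cJ=\tfrac12r_H^2\ln2,\qquad \cC=\cM=-\tfrac23r_H^2,
\ee
where $f_2$ may be computed from \eqref{f2}, with $A=\frac{2}{3(3x^4-1)}$, or from \eqref{f2x}. We recover $\tau_\pi=(2-\ln2)/2\pi T$, $\kappa=2\lambda_1=\eta/\pi T$, $\lambda_2=-\eta\ln2/\pi T$ and $\lambda_3=0$ \cite{brsss,bhmr}. All the non-conformal terms vanish.

For an exponential potential with $c_s^2>0$, the scaling solution has constant $X$ and $Y$, with $Y^2=2\delta_c$ and $Z=Q=0$. Hence $B=\cN=\cG=0$ and $\cM=2\delta_c\cJ+2\dS f_1$. All the integrals scale as $s^{1-c_s^2}$. Eqs.~\eqref{shear}--\eqref{xi2} reduce to
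\be
\begin{aligned}
\tau_\Pi&=\tau_\pi, &\eta\tau_\pi^*&=3\delta_c(4\lambda_1-\eta\tau_\pi),\\
\xi_1&=\delta_c\lambda_1,\qquad &\xi_2&=2\delta_cc_s^2\,\eta\tau_\pi+\tfrac43\delta_c(1-6c_s^2)\lambda_1 .
\end{aligned}
\ee
These are the relations obtained by dimensional reduction \cite{ks,romatschke}, in the corrected form of \cite{kp}. The estimates of $\tau_\pi^*$ and $\xi_2$ in \cite{frmn} omit the terms with $\lambda_1$.

\subsection*{Application: pure gravity at finite cutoff}

A case with $B\neq0$ is provided by $\phi=0$ and $r_c=1$. Here $b=(1-r_H^4)^{-1/2}$, $T=br_H/\pi$, $\varepsilon=-6/b$ and $B=\frac43b^2r_H^4$. The Gauss constraint on the wall,
\be
T_{\mu\nu}T^{\mu\nu}-\tfrac13(T^\mu{}_\mu)^2=-4(\cR+12),
\ee
fixes the bulk pressure independently of our calculation:
\be
\Pi=\frac b3\,\cR+\frac{b}{12}\eta^2\sigma^2=\frac{2b}{3}\dot\theta+\frac{4b}{9}\theta^2+\frac{b}{12}(1+r_H^6)\sigma^2 .
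\ee
Eq.~\eqref{Pires} reproduces all three terms, since $\bar J_Y=-\frac23b$, $\dS\ln b=-\delta_c$ and $(1-c_s^2-\dS)J_1=\frac13b(1-r_H^6)$.

\section{Relaxation times at high temperature and near a critical point}\label{sec:tauPi}

The $O(k^3)$ term in the dispersion relation of sound depends on the combination \cite{buchel}
\be
\tau_{\rm eff}=\frac{\frac43\eta\tau_\pi+\zeta\tau_\Pi}{\frac43\eta+\zeta}.
\ee
From \eqref{shear} and \eqref{tauPi} we obtain, for any potential,
\be\label{taueff}
\big(\tfrac43\eta+\zeta\big)\tau_{\rm eff}=\frac{1}{c_s^2}\av{12A(A+c_s^2)+y^2}+4\dS f_1-\tfrac43\cJ-\cM .
\ee

\subsubsection*{High temperatures}

At high temperature the scalar is small, and $\phi=\phi_H\varphi(z)$ with $z=r_H^2/r^2$ and $\varphi=P_{\Delta/4-1}(2/z^2-1)$ a Legendre function (see, for instance, \cite{yarom}). Both $\zeta$ and $\zeta\tau_\Pi$ are of order $\phi_H^2$. In Appendix \ref{app:high} we find that their ratio is
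\be\label{highT}
\lim_{T\to\infty}\pi T\tau_\Pi=\frac{M-m_0}{4-\Delta}+\frac12\int_0^1dz\,\frac{z-\varphi^2}{1-z^2}-\frac12\Big[\gamma_E+\Psi\Big(\frac\Delta4\Big)\Big],
\ee
where $\Psi$ is the digamma function and
\be\label{Mdef}
m_0=\int_0^1dz\,\varphi^2,\qquad M=1-\int_0^1dz\,z^{3-\Delta}\frac{d}{dz}\big(z^{\Delta-4}\varphi^2\big).
\ee
The limit depends only on $\Delta$. As $\Delta\to4$ it tends to $1-\frac12\ln2$, so that $\tau_\Pi\to\tau_\pi$ and $T\tau_\Pi\approx0.208$. For $\Delta=3$ it gives $T\tau_\Pi\approx0.335$, and for $\Delta=2$ it gives $T\tau_\Pi\approx0.602$.

The potential fitted to QCD in \cite{frmn} has $\Delta\approx3$. The lower bound on $T\tau_\Pi$ used there tends to zero at high temperature, whereas the true value tends to about $1.6\,T\tau_\pi$. Conformal invariance requires only the product $\zeta\tau_\Pi$ to vanish.

Buchel \cite{buchel} solved the sound-channel equations numerically for $\Delta=3$ and $\Delta=2$. Writing $\tau_{\rm eff}=\frac{2-\ln2}{2\pi T}(1+\beta_\Delta\delta_c+\dots)$, he found $\beta_3=2.2837$ and $\beta_2=6.3016$. Our formulas give, as shown in Appendix \ref{app:high},
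\be\label{betas}
\beta_3\approx2.284,\qquad\beta_2\approx6.302 .
\ee
This is an independent test of the terms containing $Z$, $Q$ and the radial dependence of $Y$, all of which drop out for exponential potentials.

\subsubsection*{Vanishing speed of sound}

Suppose that $c_s^2\to0$ at some $s=s_*$, while the family remains smooth in $s$ and $Y$ remains free of zeros. The functions $A$ and $y$, and the last three terms of \eqref{taueff}, then stay finite. Therefore
\be\label{crit}
\lim_{s\to s_*}c_s^2\,\tau_{\rm eff}=\frac{\av{12A^2+y^2}}{\frac43\eta+\zeta}>0,
\ee
and the inequality is strict because $A(r_H)=\frac13$. If the zero of $c_s^2(s)$ is simple, then $T-T_c\propto(s-s_*)^2$. On the side with $c_s^2>0$ the time $\tau_{\rm eff}$ thus diverges to $+\infty$ as $|1-T_c/T|^{-1/2}$, although both viscosities remain finite. This is the behavior found numerically in \cite{buchel} for the $\mathcal N=2^*$ plasma with massless fermions. Eq.~\eqref{crit} shows that it does not depend on the potential, and gives its amplitude.

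\section{Conclusions}\label{sec:concl}

We have reduced the complete second-order stress tensor of the Einstein+Scalar plasma to six integrals over its equilibrium states. Eqs.~\eqref{thermo}, \eqref{thermo2} and \eqref{shear}--\eqref{xi2} replace all 11 estimates of \cite{frmn}, including the bound on $\tau_\Pi$, by exact formulas. They also supply the sound-channel coefficients left open in \cite{kp}. They agree with the known conformal and dimensionally reduced results, with the Gauss constraint at finite cutoff, and with the numerical sound dispersion of \cite{buchel}.

Our $\tau_\pi$ and $\tau_\Pi$ are coefficients of the gradient expansion, and should not be identified with the inverse frequencies of non-hydrodynamic modes. We have not evaluated the integrals through the crossover for a potential fitted to lattice data. That requires numerical backgrounds, but no time-dependent or nonlinear fluctuation problem. The energy balance \eqref{balance} should also be useful with several scalars or at finite density, where the first-order problem becomes a coupled system.

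\appendix

\section{The horizon temperature at first order}\label{app:T}

Here we derive \eqref{TAH}. At first order the corrections to $\beta$ and $U$ are given by \eqref{lin} with $\mathfrak m=0$, since $U(\rho_H)=0$. The condition \eqref{norm} fixes $\delta\beta(r_c)=\theta b_c/3r_c$. Thus
\be
\ln\frac{T_{AH}}{T}=\frac{\theta b_c}{3r_c}-\frac13\int_{r_H}^{r_c}dr\,X\psi'-\frac13X_H\psi_H=\frac{\theta b_c}{3r_c}+\frac13\int_{r_H}^{r_c}dr\,X'\psi .
\ee
We insert \eqref{first}, use $X'Y=-3\varpi'$, and integrate by parts. There is no boundary term, because $\varpi(r_H)=\chi_Y(r_c)=0$. This gives
\be\label{three}
\frac1\theta\ln\frac{T_{AH}}{T}=\frac{b_c}{3r_c}-\int_{r_H}^{r_c}dr\,\frac{\varpi}{p}\Big[(r^3-r_H^3)+r_H^3-\frac{r_H^3Y_H^2}{Y^2}\Big].
\ee
Each of the three terms converges at the horizon and can be evaluated separately.

For the first, we apply $\delta_a$ to $\chi_1=\int_{\rho_H}^{ar_c}d\rho\,(\rho^3-\rho_H^3)/\cP$. Since $\delta_a\chi_1=-\dS\chi_1$ and $r_c^4/p_c=b_c/r_c$,
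\be
-\int dr\,\frac\varpi p\,(r^3-r_H^3)=-(\dS+c_s^2)\chi_1-\frac{b_c}{3r_c}+\frac{r_cr_H^3}{3p_c}.
\ee
For the second, we use the third identity in \eqref{ids}. The condition $h(r_c)=1$ implies $Q_c=r_ch'(r_c)/6=r_cTs/6p_c$, so
\be
-r_H^3\int dr\,\frac\varpi p=\frac{2Q_H}{4\pi T}-\frac{r_cr_H^3}{3p_c}.
\ee
For the third, we use the second identity in \eqref{ids} and $Z(r_c)=0$:
\be
r_H^3Y_H^2\int dr\,\frac{\varpi}{pY^2}=\frac{Y_HZ_H}{4\pi T}.
\ee
The wall terms cancel in \eqref{three}. Finally, the last identity in \eqref{ids} gives $2Q_H=-2\delta_c-\frac13X_HY_H=B+Y_HZ_H$, and \eqref{TAH} follows.

\section{The expansion at high temperature}\label{app:high}

We work to order $\phi_H^2$ with $r_c=\infty$, in units where $r_H=1$. Define $\mu=\Delta(\Delta-4)/4$ and $\ell=(4-\Delta)/3$. Since $\phi_H\propto s^{-\ell}$, we have $Y=\ell\phi$. Moreover $X=-2z\,\partial_z\phi$, $X_H=\mu\phi_H$ and $\av F=\frac12\int_0^1dz\,F/z^2$. The profile obeys
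\be\label{ode}
\partial_z\Big(\frac{1-z^2}{z}\,\varphi_z\Big)=\frac{\mu\,\varphi}{z^3},\qquad\varphi(1)=1 .
\ee
Below we omit the overall factor $\phi_H^2$ from all corrections.

Let $m_j=\int_0^1dz\,z^j\varphi^2$ and $n_j=\int_0^1dz\,z^j\varphi_z^2$. We first take $2\le\Delta<3$, so that all the moments we use converge. The complete expressions \eqref{JM}, \eqref{Sf1} and \eqref{f2x} converge and are analytic in $\Delta$ up to $\Delta=4$, so the final results extend to that range. An integration by parts shows that $(3-\Delta)m_{-2}$ equals the quantity $M$ in \eqref{Mdef}, which provides its continuation. Multiplying \eqref{ode} by $z\varphi$, $2z^2\varphi_z$ and $2z^3\varphi_z$ and integrating, we get
\be\label{virial}
n_0-n_2=-\big(\tfrac12+\mu\big)m_{-2}-\tfrac12m_0,\qquad 3n_0-n_2=-\mu(1+m_{-2}),\qquad 2n_1-n_3=-\tfrac12\mu .
\ee
In particular $4n_0=m_{-2}+m_0-2\mu$.

\subsubsection*{Coefficient $\tau_\Pi$}

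Eliminating $r_H^2b_H$ from $\cM$ by means of \eqref{Sf1}, Eq.~\eqref{tauPi} becomes
\be
\zeta\tau_\Pi=-J_Y+\av{Y(Y+Z)+2Q}-2\delta_c\dT f_1-2\cG/c_s^2 .
\ee
At leading order we may put $\dT f_1=-1$, $c_s^2=\frac13$ and $\cG=\av{\frac12YZ+Q}$, so that
\be\label{lead}
\zeta\tau_\Pi=-J_Y+\av{Y^2-2YZ-4Q}+2\delta_c .
\ee
The first integrals are elementary:
\begin{gather}
\av{Y^2}=\tfrac12\ell^2m_{-2},\qquad\av{YZ}=-\tfrac12\ell^2m_{-2}+\tfrac16\ell(1+m_{-2}),\nonumber\\
J_Y=\ell^2\Big[\frac{m_{-2}}{2}+\frac12\int_0^1dz\,\frac{\varphi^2-z}{1-z^2}-\frac\cN4\Big].
\end{gather}
For $\av Q$, Eq.~\eqref{ids} gives $Q'=(YX'-XY')/6$ and $Q_H=-\delta_c-\ell\mu/6$. Integrating by parts,
\be
\av Q=-\tfrac12Q_H-\tfrac{1}{12}\ell\,(1-\mu+m_{-2}-4n_0)=\tfrac12\delta_c+\tfrac1{12}\ell\,(m_0-1).
\ee
To find $\cN$, put $w=2/z^2-1$ and $\nu=\Delta/4-1$. The Wronskian of the Legendre functions gives $\int_h^1dh/(h\varphi^2)=2Q_\nu(w)/P_\nu(w)$. As $w\to1$ the Legendre function of the second kind behaves as $2Q_\nu\simeq-\ln\frac{w-1}{2}-2\gamma_E-2\Psi(\nu+1)$. Hence $\cN=-2[\gamma_E+\Psi(\Delta/4)]$. Substituting these results in \eqref{lead} and dividing by $\zeta=\ell^2$ gives \eqref{highT}.

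\subsubsection*{Coefficients $\tau_\pi$ and $\tau_{\rm eff}$}

The corrections to $T$, $f_1$ and $\cJ$ are linear in $\ln b$. By \eqref{bgeq}, $\ln b$ is a superposition of steps with weight $\frac13z_0\varphi_z(z_0)^2dz_0$, each equal to $-1$ for $z>z_0$ and to $0$ for $z<z_0$. For one step, the equation $r^5h'/b=Ts$ gives $\delta\ln T=1-z_0^2$. It also gives $\delta h=-z_0^2h$ for $z>z_0$ and $\delta h=-(1-z_0^2)z^2$ for $z<z_0$. Eqs.~\eqref{f13} and \eqref{JM} then yield
\be
\delta f_1=-\frac{1-z_0}{2z_0},\qquad
\delta\cJ=\frac34z_0(1-z_0)+(1-z_0^2)\Big(\frac34\operatorname{artanh}z_0-\frac12\ln2\Big).
\ee
After summing over steps, $\delta\ln T=(n_1-n_3)/3$ and $\delta f_1=-(n_0-n_1)/6$. Because $\dS\phi_H^2=-2\ell\phi_H^2$, we have $\delta_c=2\ell\,\delta\ln T$ and $\dT f_1=-1-3\delta_c+2(\Delta-3)\delta f_1$. Eq.~\eqref{shear} now gives $\pi T\tau_\pi=\tau_0+\tau_1\phi_H^2$, with $\tau_0=1-\frac12\ln2$ and
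\be
\tau_1=\tfrac13(n_1-n_3)+3\delta_c-\tfrac14(n_2-n_3+n_*)+\tfrac13(\Delta-3)(n_0-n_1).
\ee
Here, using \eqref{ode} once more,
\be
n_*\equiv\int_0^1dz\,z(1-z^2)\varphi_z^2\operatorname{artanh}z=\frac{3m_0-1}{2}-\int_0^1dz\,\Big(\frac\mu z+2z\Big)\varphi^2\operatorname{artanh}z .
\ee
The known correction to the speed of sound \cite{cherman,hohler}, $\delta_c=(4-\Delta)(2-\Delta)\tan(\pi\Delta/4)/9\pi$, fixes $n_1-n_3$. The other $n_j$ follow from \eqref{virial}, and $(\Delta-3)n_0\to-M/4$ at $\Delta=3$. Finally,
\be
\beta_\Delta=\frac{\tau_1+\frac34\ell^2(\pi T\tau_\Pi-\tau_0)}{\tau_0\,\delta_c}.
\ee

For $\Delta=3$ the profile is $\varphi=\sqrt z\;{}_2F_1(\frac12,\frac12;1;\frac{1-z}{2})$, and the integrals are geometrically convergent series. For $\Delta=2$ it is $\varphi=z/{\rm AGM}(1,z)$, where AGM is the arithmetic-geometric mean, and we evaluated the integrals by series and Simpson's rule. The values in Table \ref{tab} are approximate in the last digit. They are used only for the numbers quoted in Section \ref{sec:tauPi}.

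\begin{table}[ht]
\caption{Integrals entering the high-temperature expansion.}\label{tab}
\begin{center}
\begin{tabular}{lcc}
\hline\hline
 & $\Delta=3$ & $\Delta=2$\\ \hline
$M$ & $1.39320$ & $2.83601$\\
$m_0$ & $0.55115$ & $0.47434$\\
$\frac12\int_0^1dz\,(z-\varphi^2)/(1-z^2)$ & $-0.04463$ & $0.01585$\\
$n_1$ & $0.21585$ & $0.29736$\\
$n_2$ & $0.09176$ & $0.14675$\\
$n_3$ & $0.05669$ & $0.09472$\\
$n_*$ & $0.05881$ & $0.09044$\\
$\delta_c$ & $1/9\pi$ & $8/9\pi^2$\\ \hline
$\pi T\tau_\Pi$ & $1.05175$ & $1.88983$\\
$\tau_1$ & $0.01958$ & $-0.04129$\\
$\beta_\Delta$ & $2.284$ & $6.302$\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

\section{Guide to the formulas for numerical applications}\label{app:summary}

For a given potential, one first constructs the black branes \eqref{bg} at fixed source, normalized so that $h(\infty)=1$. The function $Y$ can be found by differentiating this family as in \eqref{YZQ}. Alternatively, it is the regular solution of $LY=0$, with $L$ given in \eqref{L} and $Y_H=-s\,d\phi_H/ds$. Then $Z=-Y-X/3$, and $Q$ follows from $Q'=(YX'-XY')/6$ with $Q(\infty)=0$.

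The integrals to be evaluated, with $r_c=\infty$, are $\dS f_1$ in \eqref{Sf1}, $f_2$ in \eqref{f2} or \eqref{f2x}, $f_3$ in \eqref{f13}, $\cJ$ and $\cM$ in \eqref{JM}, and $\cN$ in \eqref{N}. The viscosities are $\eta=s/4\pi$ and $\zeta=\eta Y_H^2$. The second-order coefficients follow from \eqref{thermo}, \eqref{thermo2} and \eqref{shear}--\eqref{xi2}. Newton's constant is restored by dividing $s$, $\eta$, $\zeta$ and the coefficient of every second-order term in \eqref{pi} and \eqref{Pi} by $16\pi G_5$.

The integration constant in $f_1$ matters only in curved spacetime. The 13 coefficients of the flat-space Israel-Stewart-like equations of \cite{frmn} are therefore fixed without any subtraction.

\end{document}
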